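\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{Skolem functions and dense sets in NIP structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Block Gorman, Caulfield and Hieronymi showed that Skolem functions can be added to a structure with o-minimal open core without changing the open core. We prove that, if the structure defines a small dense set, every way of doing so creates the independence property. This applies to dense pairs, dense independent sets, dense groups with the Mann property and generic derivations. We also prove that an NIP structure with definable Skolem functions and semilinear open core is o-minimal. On the real line no assumption on the open core is needed. An NIP expansion of $\la\R,<,+\ra$ with definable Skolem functions defines no countable dense set, and if its definable sets have the Baire property, it defines no dense and codense set at all. In particular, the real field with a predicate for the real algebraic numbers has no NIP expansion with definable Skolem functions.
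\end{abstract}

\maketitle

\section{Introduction}

Definable Skolem functions are a basic tool of o-minimality, and one of the first to be lost when a dense set is added to an o-minimal structure. This paper is about the cost of putting them back.

\begin{defn}
A structure has \emph{definable Skolem functions} if for every definable set $X$ of $(n+1)$-tuples there is a definable function, on the projection of $X$ to the first $n$ coordinates, whose graph is contained in $X$.
\end{defn}

Parameters are allowed here, and the property passes to elementary extensions.

\textbf{Throughout, $\CN=\la M,<,+,\dots\ra$ is an expansion of a non-trivial divisible ordered abelian group.} Unless we say otherwise, `definable' means definable in $\CN$ with parameters. We call $\CN$ NIP if its theory does not have the independence property. We will use Skolem functions only through the following special case.

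\begin{defn}
Let $P\sub M$ be definable and dense in an open interval $I$. A \emph{selector} for $P$ on $I$ is a definable map $f:I\times M^{>0}\to P$ such that
$$|f(x,\eps)-x|<\eps\quad\text{for all $x\in I$ and $\eps>0$}.$$
\end{defn}

The \emph{open core} of $\CN$ is the structure on $M$ generated by the definable open subsets of all $M^n$. Suppose that $\CN$ expands an o-minimal structure $\CM=\la M,<,+,\dots\ra$ with language $\CL$. We say that $\CN$ \emph{adds no open sets to $\CM$} if, in every elementary extension of $\CN$, all definable open sets are $\CL$-definable with parameters. The standard examples $\la\CM,P\ra$ are:
\begin{itemize}
\item[(i)] a dense pair, where $P$ is a proper dense elementary substructure of $\CM$ \cite{vdd};
\item[(ii)] an expansion of $\CM$ by a dense $\dcl$-independent set \cite{dms2};
\item[(iii)] an expansion of a real closed field $\CM$ by a dense divisible subgroup of $\la M^{>0},\cdot\ra$ with the Mann property \cite{dg}.
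\end{itemize}
These structures are NIP \cite{dms2,gh}, and they add no open sets to $\CM$ (see \cite[Section 2]{egh}). The failure of Skolem functions in such structures has been established one example at a time, from a description of the definable functions. See \cite{dms} for dense pairs, \cite{dms2} for independent sets, and \cite{ehk,ls} for related weakly o-minimal structures.

Dolich, Miller and Steinhorn asked whether o-minimal open core and definable Skolem functions together imply o-minimality. Block Gorman, Caulfield and Hieronymi \cite{bch} answered in the negative, by showing that Winkler's generic Skolemization preserves the open core. Their construction gives no control on NIP, and so leaves two questions open.
\begin{itemize}
\item[(Q1)] Can Skolem functions be added to the structures (i)--(iii) while keeping both the open core and NIP?
\item[(Q2)] Is an NIP structure with o-minimal open core and definable Skolem functions necessarily o-minimal?
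\end{itemize}
Neither can be approached through a description of the definable functions, since the language is arbitrary. We settle (Q1) completely. We settle (Q2) for semilinear open cores, and on the real line under a regularity assumption. We do not settle (Q2) in general.

\begin{defn}[\cite{vdd,egh}]
A set $P\sub M$ is \emph{small in $\CM$} if there is no $\CL$-definable map $h:M^n\to M$ such that $h(P^n)$ contains an open interval.
\end{defn}

Our first result is the following.\medskip

\noindent\textbf{Theorem A.} {\em Assume that $\CN$ is NIP and adds no open sets to the o-minimal structure $\CM$. Let $P\sub M$ be definable, small in $\CM$ and dense in an open interval $I$. Then $P$ has no selector on $I$. In particular, $\CN$ does not have definable Skolem functions.}\medskip

The predicate is small in each of (i)--(iii), by \cite[Section 2]{egh}. So the answer to (Q1) is negative.

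\begin{cor}\label{cor-pairs}
Let $\la\CM,P\ra$ be as in \textup{(i)}, \textup{(ii)} or \textup{(iii)}. Every expansion of $\la\CM,P\ra$ that has definable Skolem functions and adds no open sets to $\CM$ has the independence property.
\end{cor}

The corollary also covers o-minimal fields with a generic derivation \cite{fk}, because such a field forms a dense pair with its constants.

A dense and codense set need not be small, and its complement need not be small either. When the open core is semilinear we can handle all such sets.\medskip

\noindent\textbf{Theorem B.} {\em Let $\CM$ be an ordered vector space over an ordered division ring. Assume that $\CN$ is NIP, adds no open sets to $\CM$, and has definable Skolem functions. Then $\CN$ is o-minimal.}\medskip

On the real line we can drop every assumption on the open core.\medskip

\noindent\textbf{Theorem C.} {\em Let $\CN$ be an NIP expansion of $\la\R,<,+\ra$, and let $P\sub\R$ be definable and dense in an open interval $I$. Suppose that one of the following holds:
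\begin{itemize}
\item[(a)] $P$ is countable;
\item[(b)] $P$ is meager, and every definable subset of $\R$ has the Baire property.
\end{itemize}
Then $P$ has no selector on $I$.}\medskip

Hieronymi and Walsberg \cite{hw} proved that an expansion of $\la\R,<,+\ra$ defining an order of type $\omega$ on a somewhere dense set interprets the monadic theory of one successor, and hence has the independence property. Such an order yields a selector, by taking least elements. Part (a) obtains the independence property from the selector alone.

\begin{cor}\label{cor-count}
The NIP structures $\la\R,<,+,\Q\ra$, $\la\R,<,+,\cdot,\R_{\mathrm{alg}}\ra$ and $\la\R,<,+,\cdot,2^\Q\ra$ have no NIP expansion with definable Skolem functions.
\end{cor}

\begin{cor}\label{cor-baire}
Let $\CN$ be an NIP expansion of $\la\R,<,+\ra$ with definable Skolem functions, in which every definable subset of $\R$ has the Baire property. Then every definable subset of $\R$ has interior or is nowhere dense. If moreover the open core of $\CN$ is o-minimal, then $\CN$ is o-minimal.
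\end{cor}

Under projective determinacy, the hypothesis on the Baire property holds for every expansion by Borel, or even projective, sets. Corollary \ref{cor-baire} is a partial converse to a recent theorem of And\'ujar Guerrero \cite{ag}, who showed that every NTP$_2$ expansion of $\la\R,<,+\ra$ by closed sets has definable choice.

In Section \ref{sec-opt} we show that the hypothesis on open sets cannot be removed from Theorem A. We use the value group of the transseries to construct a dense pair with an NIP expansion that does define a selector.

The proofs start from one observation. If $f$ is a selector and $\CN$ is NIP, then for $n$ large the set of tuples
$$\big(f(x,\eps_1),\dots,f(x,\eps_n)\big)\in P^n,\qquad x\in I,$$
is nowhere dense, however the $\eps_i$ are chosen. As in Eleftheriou \cite[Section 3]{el}, we study this subset of $P^n$ through its closure, which is $\CL$-definable. The closure expresses one approximation of $x$ as a function of the coarser ones. That function has parameters over which we have no control. We eliminate them by comparing several points $x$, all fixed before the $\eps_i$ are chosen.\medskip

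\noindent\emph{Structure of the paper.} Section \ref{sec-prelim} collects the consequences of NIP that we need. Theorems A and B are proved in Section \ref{sec-AB}, and Theorem C in Section \ref{sec-C}. Section \ref{sec-opt} discusses the hypotheses and states what remains open.

\section{Preliminaries}\label{sec-prelim}

We refer to \cite{vdd-book} for o-minimality and to \cite{simon} for NIP. We write $\overline X$ for the closure of $X\sub M^n$, and $|y|$ for the maximum of the absolute values of the coordinates of a tuple $y$. A \emph{box} is a product of non-empty open intervals. A set $X$ is \emph{dense in} a box $U$ if $U\sub\overline X$, and \emph{codense in} $U$ if its complement is dense in $U$. When $\CN$ expands an o-minimal $\CL$-structure $\CM$, we denote by $\dcl$ the definable closure in $\CM$, and `$\CL$-definable' allows parameters.

\begin{lemma}\label{lem-noise}
If the open core of $\CN$ is o-minimal and $\CN$ is not, then some definable set is dense and codense in an open interval.
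\end{lemma}
\begin{proof}
Let $X\sub M$ be definable and not a finite union of points and intervals. Both the interior of $X$ and its boundary are finite unions of points and intervals. So the boundary is infinite and contains an open interval, in which $X$ is dense and codense.
\end{proof}

\subsection{Two consequences of NIP}
The first lemma is a topological form of the finiteness of Pollard's pseudo-dimension \cite{pollard}.

\begin{lemma}\label{lem-dim}
Assume that $\CN$ is NIP, and let $F:X\times B\to M$ be definable. There is $d$ such that for all $n>d$ and all $b_1,\dots,b_n\in B$, the set
$$\{(F(x,b_1),\dots,F(x,b_n)):x\in X\}$$
is nowhere dense in $M^n$.
\end{lemma}
\begin{proof}
Let $d$ be the VC-dimension of the family of sets $\{(b,t):F(x,b)<t\}$, $x\in X$. Suppose that the displayed set is dense in a box, and let $(t_1,\dots,t_n)$ be a point of that box. Then the set meets each of the $2^n$ open orthants with vertex $(t_1,\dots,t_n)$. So the family shatters the $n$ pairs $(b_i,t_i)$, and $n\le d$.
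\end{proof}

Part (2) of the next lemma is a case of the strong Baire category theorems in \cite{fhw,ag}, and arguments of this kind also appear in \cite{hw,wal}. We need the version for families that are not increasing, so we include a proof.

\begin{lemma}\label{lem-nd}
Assume that $\CN$ is NIP, and let $(E_a)_a$ be a definable family of subsets of $M^n$, $n\ge1$.
\begin{enumerate}
\item Every box $U\sub M^n$ contains finitely many boxes such that no nowhere dense member of the family meets all of them.
\item If the $E_a$ are nowhere dense and form a chain under inclusion, then $\bigcup_aE_a$ is nowhere dense.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose this fails for $U$. Let $\phi(y;a,t)$ say that $|y-e|<t$ for some $e\in E_a$. By induction on $k$, we find $(a_1,t_1),\dots,(a_k,t_k)$ and boxes $B_S\sub U$, for $S\sub\{1,\dots,k\}$, such that
$$\text{for all $y\in B_S$ and $i\le k$,}\qquad \phi(y;a_i,t_i)\iff i\in S.$$
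This contradicts NIP. For $k=0$, take $B_\emptyset=U$.

Given the boxes $B_S$, choose $a$ such that $E_a$ is nowhere dense and meets all of them. Pick $e_S\in B_S\cap E_a$ and $y_S\in B_S\sm\overline{E_a}$. Let $t>0$ be such that $|y_S-e|\ge2t$ for all $S$ and all $e\in E_a$. Then $\phi(y;a,t)$ holds on a box in $B_S$ around $e_S$, and fails on a box in $B_S$ around $y_S$. Let $(a_{k+1},t_{k+1})=(a,t)$.

(2) If the union were dense in a box $U$, then any finitely many boxes in $U$ would be met by a single $E_a$, contradicting (1).
\end{proof}

\subsection{Groups and externally definable sets}
In a sufficiently saturated NIP structure, a definable group $G$ has a smallest type-definable subgroup of bounded index, denoted $G^{00}$ (Shelah, see \cite[Chapter 8]{simon}). By an \emph{invariant measure} on $G$ we mean a translation-invariant, finitely additive probability measure on its definable subsets.

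\begin{fact}[Chernikov--Simon \cite{cs}]\label{fact-cs}
Let $G$ be an abelian group definable in a sufficiently saturated NIP structure, and $\mu$ an invariant measure on $G$. If $Y\sub G$ is definable and $b\in G^{00}$, then $\mu(Y\triangle(Y-b))=0$.
\end{fact}

Indeed, a set of positive measure belongs to a global type all of whose formulas have positive measure. By \cite[Theorem 1.2]{cs}, such a type is f-generic, and is therefore fixed by $G^{00}$.

\begin{fact}[Shelah, see {\cite[Section 3.1]{simon}}]\label{fact-sh}
The expansion of an NIP structure by all its externally definable sets is NIP.
\end{fact}

\section{Proofs of Theorems A and B}\label{sec-AB}

The hypotheses of both theorems pass to elementary extensions, and so does the existence of a selector. \textbf{In this section we assume that $\CN$ is sufficiently saturated.}

\subsection{Small sets}

\begin{lemma}\label{lem-indep}
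Let $P$ be an infinite definable set that is small in $\CM$. Then every open interval $I$ contains a sequence $(x_j)_{j<\omega}$ that is $\dcl$-independent over $P$.
\end{lemma}
\begin{proof}
For finite $A\sub M$, the set $\dcl(P\cup A)$ is the union of the sets $h(P^n)$, where $h$ is $\CL$-definable over $A$. A finite union of such sets has the form $h(P^n)$ for some $\CL$-definable $h$: use an extra variable, compared with finitely many fixed elements of $P$, to choose among the maps. So no finite union covers $I$, and by saturation $I\not\sub\dcl(P\cup A)$. Now choose the $x_j$ one at a time.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $f$ is a selector for $P$ on $I$. Let $d$ be given by Lemma \ref{lem-dim} for $f$, and let $(x_j)_{j<\omega}$ be as in Lemma \ref{lem-indep}. We choose $\eps_1,\dots,\eps_{d+1}>0$ successively, writing $p_{j,l}=f(x_j,\eps_l)\in P$. By saturation, we can arrange that
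\begin{equation}\label{eq-eps}
\eps_k\text{ is below every positive element of }\dcl\{x_j,\,p_{j,l}:j<\omega,\ l<k\}.
\end{equation}

Let $Z$ be the closure of
$$\{(f(x,\eps_1),\dots,f(x,\eps_{d+1})):x\in I\}.$$
It is nowhere dense by Lemma \ref{lem-dim}. It is $\CL$-definable, because $\CN$ adds no open sets to $\CM$. So $Z$ is a finite union of non-open cells, and one of them contains $(p_{j,1},\dots,p_{j,d+1})$ for infinitely many $j$. On a non-open cell, some coordinate is an $\CL$-definable function of the preceding ones. Hence there are $k\le d+1$, a tuple $c\in M^m$, and a map $g:M^{k-1}\times M^m\to M$ that is $\CL$-definable without parameters, such that
\begin{equation}\label{eq-g}
p_{j,k}=g(p_{j,1},\dots,p_{j,k-1},c)
\end{equation}
for infinitely many $j$.

We now eliminate $c$. Let $S$ be a set of $m+1$ indices $j$ satisfying (\ref{eq-g}), and put
$$W=\Big\{\big(g(p_{j,1},\dots,p_{j,k-1},z)\big)_{j\in S}:z\in M^m\Big\}\sub M^{m+1}.$$
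The set $\overline W$ has dimension at most $m$, and is $\CL$-definable over the elements $p_{j,l}$ with $j\in S$ and $l<k$. These elements lie in $P$, and $\bar x=(x_j)_{j\in S}$ is $\dcl$-independent over $P$. Therefore $\bar x\notin\overline W$, and
$$\delta=\inf\{|\bar x-w|:w\in W\}>0.$$
Since $\delta\in\dcl\{x_j,p_{j,l}:j\in S,\ l<k\}$, we have $\eps_k<\delta$ by (\ref{eq-eps}). On the other hand, $w=(p_{j,k})_{j\in S}$ belongs to $W$ by (\ref{eq-g}), and $|\bar x-w|<\eps_k$ because $f$ is a selector. This is a contradiction.
\end{proof}

\subsection{Semilinear open cores}
In this subsection, $\CM$ is an ordered vector space over an ordered division ring $\Lambda$, and $\CN$ is as in Theorem B. The argument above now gives more precise information: on a set fixed in advance, a selector is piecewise a translation.

\begin{lemma}\label{lem-cover}
Let $X\sub M$ be definable and dense in an open interval $J$. There is $n$ such that every finite subset of $J$ is covered by $n$ translates of $X$.
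\end{lemma}
\begin{proof}
Let $f$ be a selector for $X$ on $J$, and let $d$ be given by Lemma \ref{lem-dim}. Let $\CN_0$ be an elementary substructure of $\CN$, of cardinality at most that of the language plus $\aleph_0$, over which $X$ and $J$ are defined. Let $A$ be the set of points of $J$ in $\CN_0$. Choose $\eps_1,\dots,\eps_{d+1}>0$ successively, writing $p_l(x)=f(x,\eps_l)$, so that $2\eps_k$ is below every positive element of
$$V_k=\text{the $\Lambda$-span of }\{x,\,p_l(x):x\in A,\ l<k\}.$$

The closure of $\{(p_1(x),\dots,p_{d+1}(x)):x\in J\}$ is semilinear and nowhere dense. So it is covered by finitely many affine hyperplanes, say $n$ of them. Each has an equation of the form
$$y_k=\lambda_1y_1+\dots+\lambda_{k-1}y_{k-1}+c,\qquad\lambda_l\in\Lambda,\ c\in M.$$
Suppose that the tuples of $x,x'\in A$ both lie on this hyperplane. Then
$$w=(p_k(x)-x)-(p_k(x')-x')=\sum_{l<k}\lambda_l\big(p_l(x)-p_l(x')\big)-(x-x')$$
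belongs to $V_k$. Since $|w|<2\eps_k$, we get $w=0$. Thus $p_k(x)-x$ has a constant value $t$ for these $x$, and they all lie in $X-t$.

It follows that $A$ is covered by $n$ translates of $X$. For each $q$, the statement that any $q$ points of $J$ are covered by $n$ translates of $X$ is first-order over $\CN_0$. Every instance of it with points from $A$ holds in $\CN$, hence in $\CN_0$. So the statement holds in $\CN_0$, and therefore in $\CN$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\CN$ is not o-minimal. By Lemma \ref{lem-noise}, after a translation, there are $\eta>0$ and a definable $Y\sub[0,\eta)$ that is dense and codense in $(0,\eta)$. Let $G$ be the definable group $[0,\eta)$ with addition modulo $\eta$. From now on, sums and translates are taken in $G$.

Call $b\in G$ \emph{infinitesimal} if $b<\eta/q$ for all integers $q\ge1$. Call an interval \emph{long} if its length is at least $\eta/q$ for some $q$. Let $\st:G\to\R/\Z$ be the homomorphism that sends $x$ to the class of $\sup\{r\in\Q:r\eta\le x\}$. For $b\in G$, put
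$$D_b=Y\triangle(Y-b)\qquad\text{and}\qquad S(b)=\st(D_b).$$
Each $\overline{D_b}$ is a finite union of points and closed intervals. By saturation, their number is bounded by some $m$ independent of $b$. Hence $S(b)$ is a union of at most $m$ points and closed arcs, namely the images of these pieces. Since $D_{b+b'}\sub D_b\cup(D_{b'}-b)$, we have
\begin{equation}\label{eq-mult}
S(qb)\sub S(b)\quad\text{for all infinitesimal $b$ and all $q\ge1$}.
\end{equation}

\noindent\textbf{Claim 1.} \emph{If $b\in G^{00}$, then $D_b$ is not dense in any long interval.}
\begin{proof}[Proof of Claim 1]
Suppose that $D_b$ is dense in a long interval $J$. Finitely many translates of $J$ cover $G$. So, by Lemma \ref{lem-cover}, there is $n$ such that every finite $F\sub G$ is covered by $n$ translates of $D_b$. In particular, some translate of $F$ has at least $|F|/n$ of its points in $D_b$.

The group $G$ is abelian, so it has a F\o lner net of finite sets. Replace each of these sets by such a translate, and take an ultralimit of the normalized counting measures. We obtain an invariant measure $\mu$ with $\mu(D_b)\ge1/n$. This contradicts Fact \ref{fact-cs}.
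\end{proof}

\noindent\textbf{Claim 2.} \emph{If $b$ is infinitesimal, then $S(b)$ has at most $m$ points.}
\begin{proof}[Proof of Claim 2]
Fix an integer $q\ge1$. Let $U$ be the set of $u\in G$ such that $D_u$ is not dense in any interval of length $\eta/q$. It is definable, and it contains $G^{00}$ by Claim 1. There is $k$ such that for all $u_0,\dots,u_k\in G$ we have $u_j-u_i\in U$ for some $i<j$. Otherwise, compactness would give unboundedly many cosets of $G^{00}$.

Apply this to $u_i=ib/k!$. We obtain $s$ with $1\le s\le k$ such that $u=sb/k!$ belongs to $U$. Now $u$ is infinitesimal and $b$ is an integer multiple of $u$. By (\ref{eq-mult}), $S(b)\sub S(u)$, and $S(u)$ has Lebesgue measure at most $m/q$. As $q$ was arbitrary, $S(b)$ has measure zero, so it contains no non-trivial arc.
\end{proof}

Let $N=(m+1)(2m+1)$ and $x_i=i\eta/(N+1)$, for $i=1,\dots,N$. The points $\st(x_i)$ are distinct. Since $Y$ is dense and codense, we can choose infinitesimal $b_i$ with $x_i\in D_{b_i}$.

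Draw an arrow from $j$ to $i$ if $i\ne j$ and $\st(x_i)\in S(b_j)$. By Claim 2, at most $m$ arrows leave each index. So every non-empty set of indices has a member that is joined to at most $2m$ other members. Choosing greedily, we find a set $T$ of $m+1$ indices with no arrows between them.

Let $b=\sum_{j\in T}b_j$, which is infinitesimal, and fix $i\in T$. Start from $x_i+b_i$ and add the $b_j$, $j\in T\sm\{i\}$, one at a time. All the points that occur have image $\st(x_i)$, which is not in any of these $S(b_j)$. So membership in $Y$ never changes, and $x_i+b\in Y$ if and only if $x_i+b_i\in Y$. Hence $x_i\in D_b$. It follows that $S(b)$ has at least $m+1$ points, contradicting Claim 2.
\end{proof}

\section{Proof of Theorem C}\label{sec-C}

\textbf{In this section, $\CN$ is an NIP expansion of $\la\R,<,+\ra$, and $f$ is a selector for $P$ on a bounded open interval $I$.} We derive a contradiction in each of the cases (a) and (b). Cell decomposition is no longer available, and Lemma \ref{lem-nd} takes its place.

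\subsection{Countable sets}

\begin{proof}[Proof of Theorem C(a)]
Let $Q=\{|p-p'|:p,p'\in P,\ p\neq p'\}$. This set is countable and definable, and has arbitrarily small elements. For $\bar\eps=(\eps_1,\dots,\eps_r)\in Q^r$, define $f_{\bar\eps}:I\to P^r$ by
$$f_{\bar\eps}(x)=(f(x,\eps_1),\dots,f(x,\eps_r)).$$
For non-empty $X\sub I$, let $r(X)$ be the largest $r$ such that $f_{\bar\eps}(X)$ is somewhere dense in $\R^r$ for some $\bar\eps\in Q^r$. We allow $r=0$. By Lemma \ref{lem-dim}, $r(X)$ is finite. Among the definable sets that are comeager in $I$, choose $X$ with $r=r(X)$ least.\medskip

\noindent\textbf{Claim.} \emph{For some $\bar\eps\in Q^r$, the set $\{(x,f_{\bar\eps}(x)):x\in X\}$ is somewhere dense in $\R^{1+r}$.}
\begin{proof}[Proof of Claim]
This is clear if $r=0$, so let $r\ge1$. Let $X'$ be the set of $x\in X$ such that, for every $\bar\eps\in Q^r$, the fiber
$$\{x'\in X:f_{\bar\eps}(x')=f_{\bar\eps}(x)\}$$
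is dense in a neighborhood of $x$. Then $X'$ is definable. There are only countably many such fibers $Z$, and for each of them $Z\sm\operatorname{int}\overline Z$ is nowhere dense. So $X'$ is comeager in $I$, and $r(X')=r$ by the choice of $X$. Fix $\bar\eps\in Q^r$ such that $f_{\bar\eps}(X')$ is somewhere dense.

Let $C$ be the closure of $\{(x,f_{\bar\eps}(x)):x\in X\}$. For $\delta>0$, put
$$E_\delta=\{y\in\R^r:[x,x+\delta]\times\{y\}\sub C\text{ for some }x\}.$$
These sets form a definable chain. By the definition of $X'$, their union contains $f_{\bar\eps}(X')$. By Lemma \ref{lem-nd}(2), some $E_\delta$ is somewhere dense.

Choose finitely many closed intervals $J$ of length $\delta/2$, so that every closed interval of length $\delta$ in $\overline I$ contains one of them. Then $E_\delta$ is covered by the finitely many closed sets $\{y:J\times\{y\}\sub C\}$. One of these has interior, and hence so does $C$.
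\end{proof}

Fix $\bar\eps$ as in the claim, and a box $U\sub\R^{1+r}$ in which $\{(x,f_{\bar\eps}(x)):x\in X\}$ is dense. Consider the definable family
$$Z_\eps=\{(f(x,\eps),f_{\bar\eps}(x)):x\in X\},\qquad\eps\in Q.$$
Each $Z_\eps$ is nowhere dense, because $r(X)=r$. Given finitely many boxes in $U$, choose in each a point $(x,f_{\bar\eps}(x))$ with $x\in X$. For all sufficiently small $\eps\in Q$, the point $(f(x,\eps),f_{\bar\eps}(x))$ lies in the same box. So $Z_\eps$ meets all the boxes, contradicting Lemma \ref{lem-nd}(1).
\end{proof}

Corollary \ref{cor-count} is immediate.

\subsection{The Baire property}
Under (b), each function $f(-,\eps)$ is continuous on a comeager set, but that set need not be definable. We first replace $f$ by a better behaved function, at the price of passing to the expansion $\CN^{\mathrm{Sh}}$ of $\CN$ by its externally definable sets.

\begin{lemma}\label{lem-reg}
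Assume that every definable subset of $\R$ has the Baire property. There is a map $g:I\times\R^{>0}\to\R$, definable in $\CN^{\mathrm{Sh}}$, such that for every $\eps>0$ the function $g_\eps=g(-,\eps)$ has the following properties:
\begin{enumerate}
\item $|g_\eps(x)-x|\le\eps$ for all $x\in I$;
\item there is a set $X_\eps$, comeager in $I$, such that for every $x\in X_\eps$ we have $g_\eps(x)=f(x,\eps)$, and $g_\eps$ is continuous at $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal U$ be an ultrafilter on $\R^{>0}$ that contains every set which is comeager in some interval $(0,\delta)$. Define
$$g(x,\eps)=\lim_{t\to\mathcal U}f(x+t,\eps).$$
The limit exists and satisfies (1). The set of $(x,\eps,y)$ such that $\{t:f(x+t,\eps)<y\}\in\mathcal U$ is externally definable, as we see by realizing the type given by $\mathcal U$. Since $g(x,\eps)$ is the infimum of these $y$, the map $g$ is definable in $\CN^{\mathrm{Sh}}$.

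The function $f(-,\eps)$ is Baire measurable. So its restriction to some comeager $X_\eps\sub I$ is continuous \cite[Theorem 8.38]{kechris}. Let $x\in X_\eps$ and $\delta>0$. Choose an open interval $W\sub I$ around $x$ such that $|f(x',\eps)-f(x,\eps)|\le\delta$ for all $x'\in W\cap X_\eps$. For every $z\in W$, the set $\{t>0:z+t\in W\cap X_\eps\}$ belongs to $\mathcal U$. Hence $|g_\eps(z)-f(x,\eps)|\le\delta$ for all $z\in W$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem C(b)]
Let $g$ be as in Lemma \ref{lem-reg}. By Fact \ref{fact-sh}, Lemma \ref{lem-nd} applies to $\CN^{\mathrm{Sh}}$. Let $E_\eps$ be the set of $x\in I$ such that $g_\eps$ is not constant on any neighborhood of $x$.\medskip

\noindent\textbf{Claim.} \emph{Each $E_\eps$ is nowhere dense.}
\begin{proof}[Proof of Claim]
For $\delta>0$, the set of points at which $g_\eps$ has oscillation at least $\delta$ is closed in $I$. It is disjoint from $X_\eps$, so it is nowhere dense. These sets form a chain definable in $\CN^{\mathrm{Sh}}$, and by Lemma \ref{lem-nd}(2) their union is nowhere dense. So every open subinterval of $I$ contains an open interval $J$ on which $g_\eps$ is continuous. It suffices to show that $g_\eps$ is constant on some subinterval of $J$.

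Suppose not. Then $g_\eps$ maps every subinterval of $J$ onto a set with interior. Hence the preimage in $J$ of a closed nowhere dense set is nowhere dense, and the preimage in $J$ of the meager set $P$ is meager. But that preimage contains $J\cap X_\eps$, a contradiction.
\end{proof}

By Lemma \ref{lem-reg}(1), $g_\eps$ is not constant on any open interval of length greater than $2\eps$. A locally constant function on a real interval is constant, so $E_\eps$ meets every such interval in $I$. Thus any finitely many open subintervals of $I$ are met by a single $E_\eps$. This contradicts Lemma \ref{lem-nd}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-baire}]
Suppose that a definable $Y\sub\R$ is somewhere dense and has empty interior. Then $Y$ is dense and codense in an open interval. By the Baire property, there is an open subinterval $I$ such that one of $I\cap Y$ and $I\sm Y$ is meager. That set is dense in $I$ and has a selector, contradicting Theorem C(b). The last assertion follows from Lemma \ref{lem-noise}.
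\end{proof}

\section{Optimality}\label{sec-opt}

We comment on three of the hypotheses and conclusions.
\begin{itemize}
\item NIP cannot be dropped from Theorems A and B. The generic Skolemization of a dense pair is a counterexample, by \cite{bch}.
\item In Corollary \ref{cor-baire}, o-minimality cannot be concluded without the assumption on the open core. The structure $\la\R,<,+,\cdot,2^\Z\ra$ is NIP \cite{gh}. By \cite{ag} it has definable choice, and its definable sets are constructible.
\item The assumption that no open sets are added cannot be dropped from the statement about selectors in Theorem A. Likewise, Theorem C(a) is a statement about a structure and not about its theory. The next example shows both.
\end{itemize}

\begin{example}\label{ex-trans}
We construct a dense pair $\la M,<,+,\Gamma\ra$ of divisible ordered abelian groups, and a selector $f$ for $\Gamma$ on $M$, such that $\la M,<,+,\Gamma,f\ra$ is NIP. By \cite{vdd}, the set $\Gamma$ is small in $\la M,<,+\ra$, and the pair is elementarily equivalent to $\la\R,<,+,\Q\ra$.

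Let $\mathbb T$ be the ordered differential field of transseries, with constant field $\R$. It is NIP \cite[Section 16.6]{adh}. Let $\Gamma$ be its value group, an ordered vector space over $\R$, and let $\psi:\Gamma\sm\{0\}\to\Gamma$ be the map induced by the logarithmic derivative. These data, including scalar multiplication, are interpretable in $\mathbb T$. Write $\beta'=\beta+\psi(\beta)$. We use the following standard properties \cite[Sections 6.5 and 9.2]{adh}:
\begin{itemize}
\item $\psi(c\beta)=\psi(\beta)$ for all $c\in\R\sm\{0\}$;
\item $\psi(\alpha)<\beta'$ whenever $\alpha\ne0$ and $\beta>0$;
\item $\beta\mapsto\beta'$ is an increasing bijection from $\Gamma\sm\{0\}$ onto $\Gamma$.
\end{itemize}

Let $M=\Gamma\oplus\R\theta$, ordered as a vector space so that $\theta$ lies above $\beta'$ for all $\beta<0$, and below $\beta'$ for all $\beta>0$. This ordered group is interpretable in $\mathbb T$, on the set $\Gamma\times\R$. The properties above give
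\begin{equation}\label{eq-theta}
0<\theta-\psi(\beta)<|\beta|\qquad\text{for all }\beta\in\Gamma\sm\{0\}.
\end{equation}
Applying (\ref{eq-theta}) to $\beta/2$, we get $|\beta'-\theta|>|\beta|/2$.

For $\eps\in M^{>0}$, we define $\eps_0\in\Gamma$ with $0<\eps_0\le\eps$. If $\eps\in\Gamma$, let $\eps_0=\eps$. Otherwise $\eps=e(\beta'-\theta)$ for unique non-zero $e\in\R$ and $\beta\in\Gamma$, and we let $\eps_0=|e\beta|/2$. Now put
$$f(\gamma+c\theta,\eps)=\gamma+c\,\psi(\eps_0)\in\Gamma\qquad(\gamma\in\Gamma,\ c\in\R).$$
If $c=0$, this equals $\gamma$. If $c\neq0$, then (\ref{eq-theta}) for $\beta=\eps_0/c$ shows that it differs from $\gamma+c\theta$ by less than $\eps_0$. So $\Gamma$ is dense in $M$, and $f$ is a selector. The structure $\la M,<,+,\Gamma,f\ra$ is interpretable in $\mathbb T$, and hence is NIP.
\end{example}

Suppose that $\CN$ is NIP, adds no open sets to $\CM$, has definable Skolem functions, and is not o-minimal. By Theorem A, no infinite definable subset of $M$ is small in $\CM$. By Theorem B, $\CM$ is not an ordered vector space. If $M=\R$, then by Theorem C and Corollary \ref{cor-baire}, every infinite definable subset of $\R$ is uncountable, and some definable subset of $\R$ lacks the Baire property. We do not know whether such a structure exists.

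\begin{question}
Let $\CN$ be an NIP expansion of a real closed field, with o-minimal open core and definable Skolem functions. Must $\CN$ be o-minimal?
\end{question}

\end{document}
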